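\documentclass[leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}

\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\HH}{\mathscr H}
\newcommand{\PP}{\mathscr P}
\newcommand{\ZZ}{\mathscr Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\oo}{\infty}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dc}{\operatorname{DC}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\nor}[2]{\left\|#1\right\|_{#2}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\begin{document}
\title{Admissible fluxes for pathwise scalar conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}
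\subjclass[2020]{35L65, 60H15, 46B70}
\keywords{Pathwise entropy solutions, rough flux, interpolation, convex order}

\begin{abstract}
We determine, in every dimension, how irregular the flux of a pathwise scalar conservation law may be, given the regularity of the driving path. This answers a question of Lions, Perthame, and Souganidis, whose theory requires a $C^2$ flux. We introduce a norm on driving signals, defined through the convex order, and prove that it governs the stability of periodic solutions from above and from below. Real interpolation then gives explicit conditions. The equation is stable for all continuous paths if and only if the flux is locally a difference of convex functions, and the critical order of regularity for $\alpha$-H\"older paths is $2(1-\alpha)$. We also show that the exponent $1/2$ in the known estimate for the dependence on the path is optimal.
\end{abstract}

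\maketitle

\section{Introduction}

This paper concerns the pathwise entropy solutions of
\begin{equation}\label{E:main}
 du+\sum_{k=1}^m \dv A^k(u)\circ dW^k=0 \quad\text{in } \TT^d\times(0,T] \quad\text{and}\quad u(\cdot,0)=u_0 \quad\text{on } \TT^d,
\end{equation}
where $\TT^d=\RR^d/\mathbb Z^d$, $A^k\in C(\RR,\RR^d)$, $W\in C([0,T],\RR^m)$, and $u_0\in L^\oo(\TT^d)$. We always normalize $A(0)=0$ and $W(0)=0$. Our goal is to find out which fluxes can be paired with which paths.

Two regimes are understood. If $\dot W\in L^1$, then \eqref{E:main} is covered by Kruzhkov's theory of entropy solutions \cite{K}, and a continuous flux is enough; see also B\'enilan and Kruzhkov \cite{BK} and Bouchut and Perthame \cite{BP}.

If $W$ is only continuous, a notion of solution was introduced by Lions, Perthame, and Souganidis \cite{LPS} under the assumption $A\in C^2$. Their solution is the limit of the entropy solutions $u_n$ of
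\begin{equation}\label{E:approx}
 u_{n,t}+\sum_{k=1}^m \dv A^k(u_n)\,\dot W^k_n=0 \quad\text{and}\quad u_n(\cdot,0)=u_0,
\end{equation}
for any regular paths $W_n$ converging uniformly to $W$. The reason is that, for $u_0\in BV$, the solutions driven by two paths $W$ and $\tilde W$ satisfy
\begin{equation}\label{E:LPS}
 \sup_{t\le T}\nor{u(t)-\tilde u(t)}{L^1}\le C\left(\|W-\tilde W\|_\oo+\|W-\tilde W\|_\oo^{1/2}\right).
\end{equation}

This theory has been extended to spatially dependent fluxes \cite{LPS2,GS1,DGHT}, and it is the basis of work on long-time behavior on the torus \cite{GS2} and on numerical methods \cite{GPS,HKRS}. All of these papers use at least two derivatives of the flux. For parabolic equations with Brownian noise, Fehrman and Gess \cite{FG} allow a square-root singularity at the origin, with probabilistic rather than pathwise methods.

In the introduction of \cite{LPS}, the authors ask whether less regular fluxes can be used when the path is more regular, and leave the question open. The same trade-off is pointed out by Hoel, Karlsen, Risebro, and Storr{\o}sten \cite[Section 2]{HKRS}.

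When $d=1$, a primitive of $u$ solves a Hamilton-Jacobi equation, and sufficient conditions can be read off from the theory of those equations. Lions and Souganidis \cite{LS} showed that they are well posed for all continuous paths exactly when the Hamiltonian is a difference of convex functions. Lions, Seeger, and Souganidis \cite{LSS} treated the intermediate cases by real interpolation. When $d\ge2$ there is no such primitive and, to our knowledge, the question has remained open.

We answer it here, with necessary as well as sufficient conditions. Our notion of well-posedness is that of \cite{LSS}. Given a normed space $\PP$ of continuous paths, we say that \eqref{E:main} is \emph{stable on $\PP$} if the following holds for every $u_0\in L^\oo(\TT^d)$: whenever $(W_n)\subset W^{1,1}_0$ is bounded in $\PP$ and converges uniformly, the solutions of \eqref{E:approx} converge in $C([0,T],L^1(\TT^d))$. Interlacing two sequences shows that the limit depends only on $u_0$ and $W=\lim W_n$. It is, by definition, the solution of \eqref{E:main}.

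\subsection{Some representative results}\label{SS:examples}

We begin with three consequences of the main theorems. A vector-valued function is said to belong to a space if all of its components do.

\begin{theorem}\label{T:dc}
The problem \eqref{E:main} is stable on the space of all continuous paths if and only if $A$ is locally a difference of convex functions, that is, $A'\in BV_\loc(\RR)$.
\end{theorem}

In the next statement, $B^s_{r,q}$ is a Besov space and $V_p$ is the space of continuous paths of finite $p$-variation. For noninteger $s$, $B^s_{\oo,\oo}$ is the H\"older space of order $s$.

\begin{theorem}\label{T:Holder}
Let $\alpha\in(0,1)$.
\begin{enumerate}[(a)]
\item If $A\in B^{2(1-\alpha)}_{r,1;\loc}(\RR)$ with $\frac1{1-\alpha}<r\le\oo$, then \eqref{E:main} is stable on $C^{0,\alpha}$ and on $V_{1/\alpha}$.
\item Let $s\in(0,2)$. Then \eqref{E:main} is stable on $C^{0,\alpha}$ for every $A\in B^s_{\oo,\oo;\loc}(\RR)$ if and only if $s>2(1-\alpha)$.
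\item Let $m=1$ and $A(\xi)=|\xi|^\beta e$, where $\beta\in(0,1)$ and $e\in\RR^d\setminus\{0\}$. Then \eqref{E:main} is stable on $C^{0,\alpha}$ if and only if $\alpha+\beta>1$.
\end{enumerate}
\end{theorem}

For Brownian paths, the threshold is one derivative.

\begin{theorem}\label{T:BM}
Let $W$ be a standard Brownian motion. The following hold on an event of probability one that depends neither on $A$ nor on $u_0$.
\begin{enumerate}[(a)]
\item Let $A\in B^1_{r,1;\loc}(\RR)$ with $r>2$, and let $W_n$ be the piecewise linear interpolants of $W$ along any partitions whose mesh tends to zero. Then the solutions of \eqref{E:approx} converge in $C([0,T],L^1)$, and the limit does not depend on the partitions.
\item Let $m=1$, and suppose that $A$ does not belong to the space $\HH_{1/2,\oo}$ defined below. Such fluxes exist in $C^{0,s}$ for every $s<1$. Then there is a deterministic $u_0$ for which the solutions of \eqref{E:approx} fail to converge in $C([0,T],L^1)$, for every sequence $(W_n)\subset W^{1,1}_0$ converging uniformly to $W$.
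\end{enumerate}
\end{theorem}

Part (a) covers all fluxes of class $C^{1,\gamma}$ with $\gamma>0$, and also some that are not Lipschitz continuous.

We work on the torus because, on $\RR^d$, bounded entropy solutions with a continuous flux can fail to be unique even when $W(t)=t$; see Kruzhkov and Panov \cite{KP}. In Appendix \ref{S:Rd}, we show that the sufficient conditions above remain valid on $\RR^d$, for data in $L^1\cap L^\oo$, if $A'$ has bounded variation near the origin. This includes the setting of \cite{LPS}.

\subsection{The main results: a norm on signals}

The equation involves $A$ and $W$ only through the \emph{signal}
\[
 Z(t,\xi)=(AW)(t,\xi):=\sum_{k=1}^mA^k(\xi)W^k(t).
\]
Fix a compact interval $I$. By a signal we mean any continuous function $Z$ on $[0,T]\times I$ with $Z(0,\cdot)=0$. If $Z$ is smooth and $\RR^d$-valued, and $u_0$ takes values in $I$, then $S(Z,u_0)$ denotes the entropy solution of
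\begin{equation}\label{E:Z}
 u_t+\dv\dot Z(t,u)=0 \quad\text{in } \TT^d\times(0,T] \quad\text{and}\quad u(\cdot,0)=u_0,
\end{equation}
where $\dot Z=\partial_tZ$.

For probability measures on $I$, we write $\nu\succeq\nu'$ if $\ip{f}{\nu}\ge\ip{f}{\nu'}$ for all continuous convex $f$. A \emph{chain} consists of times $0=t_0<t_1<\cdots<t_N\le T$ and probability measures $\nu_1\succeq\cdots\succeq\nu_N$ on $I$. For scalar $X$, set
\begin{equation}\label{norm}
 \Sigma(X):=\sum_{j=1}^N\ip{X(t_j,\cdot)-X(t_{j-1},\cdot)}{\nu_j} \quad\text{and}\quad \nor{X}{\ZZ(I)}:=\sup_{\text{chains}}|\Sigma(X)|.
\end{equation}
For vector-valued signals, we add the norms of the components. The space $\ZZ(I)$ is the closure of the smooth signals in this norm.

The norm has a simple meaning. By the entropy inequalities, the distribution of the values of a solution decreases in the order $\succeq$. Thus $\nor{Z_i}{\ZZ(I)}$ is the largest net flux in the direction $e_i$ that these inequalities allow.

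Let $\omega(u_0,\eps):=\sup_{|z|\le\eps}\nor{u_0(\cdot+z)-u_0}{L^1}$.

\begin{theorem}\label{T:upper}
The map $S$ has a unique continuous extension
\[
 S:\ZZ(I)\times L^1(\TT^d,I)\to C([0,T],L^1(\TT^d)).
\]
There is $C=C_d$ such that, for all $\eps>0$, the functions $u=S(Z,u_0)$ and $\tilde u=S(\tilde Z,\tilde u_0)$ satisfy
\begin{equation}\label{upper}
 \sup_{t\le T}\nor{u(t)-\tilde u(t)}{L^1}\le\nor{u_0-\tilde u_0}{L^1}+C\left(\omega(u_0,\eps)+\frac1\eps\|Z-\tilde Z\|_{\ZZ(I)}\right).
\end{equation}
If $\dot Z\in L^1([0,T],C(I))$, then $Z\in\ZZ(I)$, and $S(Z,u_0)$ is the unique entropy solution of \eqref{E:Z}.
\end{theorem}

For $u_0\in BV$, optimizing in $\eps$ shows that $S(\cdot,u_0)$ is H\"older continuous of order $1/2$. Conversely, the solution issued from a single explicit datum controls the norm.

\begin{theorem}\label{T:lower}
Let $M>0$, $I=[-2M,2M]$, $J=[-M,M]$, $1\le i\le d$, and $u_0(x)=2M\sgn\sin(2\pi x_i)$. There is an absolute constant $C$ such that, if $Z\in\ZZ(I)$, $Z(\cdot,0)=0$, and $u=S(Z,u_0)$, then
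\begin{equation}\label{lower}
 \min\left\{M,\nor{Z_i}{\ZZ(J)}\right\}\le C\sup_{t\le T}\nor{u(t)-u_0}{L^1}.
\end{equation}
\end{theorem}

Together, the two theorems characterize stability on an arbitrary space of paths.

\begin{corollary}\label{C:criterion}
The problem \eqref{E:main} is stable on $\PP$ if and only if $\nor{AW_n}{\ZZ(I)}\to0$ for every compact interval $I$ and every sequence $(W_n)\subset W^{1,1}_0$ that is bounded in $\PP$ and tends to zero uniformly. In particular, \eqref{E:main} is stable on $\PP$ if and only if each of the $d$ one-dimensional equations $du+\sum_k\partial_xA_i^k(u)\circ dW^k=0$ is.
\end{corollary}

To make the criterion explicit, we use the interpolation spaces of \cite{LSS},
\[
 \HH_{\alpha,p}:=(\dc,C)_{\alpha,p;\loc} \quad\text{and}\quad \PP_{\alpha,p}:=(C_0,W^{1,1}_0)_{\alpha,p},
\]
where $\dc$ stands for the differences of convex functions of one variable.

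\begin{theorem}\label{T:interp}
Let $\alpha\in(0,1)$, $p\in[1,\oo]$, and $\frac1p+\frac1{p'}=1$.
\begin{enumerate}[(a)]
\item For each $u_0\in L^\oo$, the map $(A,W)\mapsto S(AW,u_0)$ is well defined and continuous on $\HH_{\alpha,p}\times\PP_{\alpha,p'}$. If $p<\oo$ and $A\in\HH_{\alpha,p}$, then \eqref{E:main} is stable on $\PP_{\alpha,p'}$.
\item Let $A$ be continuous. The map $W\mapsto S(AW,u_0)$ extends continuously from $W^{1,1}_0$ to $\PP_{\alpha,1}$ for every $u_0\in L^\oo$ if and only if $A\in\HH_{\alpha,\oo}$.
\end{enumerate}
\end{theorem}

The guiding idea comes from \cite{LSS}. At each dyadic scale, the data are split according to the $K$-functional into a part controlled by convexity and a part controlled by variation in time. In \cite{LSS}, the corresponding solutions are then summed in a telescoping series, which works because they depend on the path in a Lipschitz way. With \eqref{E:LPS} in place of a Lipschitz bound, one would have to sum the square roots of the terms. Our last result shows that \eqref{E:LPS} cannot be improved.

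\begin{theorem}\label{T:half}
Let $d=m=2$ and $A^k(\xi)=\frac12\xi^2e_k$. There exist $u_0\in BV\cap L^\oo$ and $c>0$ with the following property. For all small $\delta>0$, there are smooth paths $W$ and $\tilde W$ such that
\[
 \|W-\tilde W\|_\oo\le\delta \quad\text{and}\quad \sup_{t\le T}\nor{u(t)-\tilde u(t)}{L^1}\ge c\,\delta^{1/2}.
\]
\end{theorem}

We therefore sum the signals rather than the solutions, and we carry out the splitting inside the test function. The square root is then taken only once.

The test function is transported along kinetic characteristics, as in \cite{LPS}, and is corrected after each short step by taking a convex envelope. Iterated envelopes arise from the Hopf formula in \cite{LS} and \cite[Section 6]{LSS}. Their description by splittings of measures goes back to Aumann and Maschler \cite{AM}. A related projection onto monotone functions of the kinetic variable is used by Brenier \cite{B}.

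\subsection{Some open questions}

For H\"older paths and fluxes lying between $\HH_{\alpha,1}$ and $\HH_{\alpha,\oo}$, Corollary \ref{C:criterion} is exact, but we do not translate it into classical function spaces. Two further points are not addressed here.

First, the example behind Theorem \ref{T:half} relies on the area enclosed by two components of the path.

\begin{question}
If $m=1$ and $A$ is smooth, do solutions with $BV$ data depend on the path in a Lipschitz way?
\end{question}

Second, our solutions are defined by approximation, whereas \cite{LPS} also provides an intrinsic definition for $C^2$ fluxes.

\begin{question}
Is there a kinetic formulation that characterizes $S(Z,u_0)$ for every $Z\in\ZZ(I)$?
\end{question}

\subsection{Organization of the paper}

Section \ref{S:spaces} introduces the function spaces and recalls the classical theory. Theorems \ref{T:upper} and \ref{T:lower} are proved in Section \ref{S:main}. In Section \ref{S:products}, we estimate the norm of a product $AW$ and deduce Theorem \ref{T:interp} and the results of subsection \ref{SS:examples}. Theorem \ref{T:half} is proved in Section \ref{S:sharp}, and Appendix \ref{S:Rd} treats the whole space.

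\subsection{Notation}

The spaces $C_0$ and $W^{1,1}_0$ consist of the continuous and of the absolutely continuous paths on $[0,T]$ that vanish at $0$. We write $\ip f\nu=\int f\,d\nu$ and $X(t)=X(t,\cdot)$, and $\nor{\cdot}{\oo}$ is the supremum norm. The convex envelope of $f\in C(I)$ is $f^{**}$, and $\sgn0=0$. The standard basis of $\RR^d$ is $e_1,\dots,e_d$. The constants $c$ and $C$ may change from line to line.

\section{Function spaces}\label{S:spaces}

\subsection{Fluxes and paths}

For a compact interval $I$, let $\dc(I)$ be the space of differences of continuous convex functions on $I$, with the norm
\[
 \nor{f}{\dc(I)}:=\inf\left\{\nor{f_1}{\oo}+\nor{f_2}{\oo}: f=f_1-f_2,\ f_1,f_2\in C(I)\text{ convex}\right\}.
\]
A function on $\RR$ belongs to every $\dc(I)$ if and only if its derivative is in $BV_\loc$. For $\tau>0$, the two $K$-functionals are
\begin{align*}
 K_I(\tau,f)&:=\inf_{g\in\dc(I)}\left\{\nor{g}{\dc(I)}+\tau\nor{f-g}{C(I)}\right\},\\
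 K(\tau,W)&:=\inf_{Y\in W^{1,1}_0}\left\{\nor{W-Y}{\oo}+\tau\|\dot Y\|_{L^1}\right\}.
\end{align*}
Both are nondecreasing in $\tau$, and at most double when $\tau$ is doubled.

By definition, $f\in\HH_{\alpha,p}$ if $(2^{-n\alpha}K_I(2^n,f))_{n\ge0}\in\ell^p$ for every $I$, and $W\in\PP_{\alpha,p}$ if $(2^{n\alpha}K(2^{-n},W))_{n\ge0}\in\ell^p$. These $\ell^p$-norms define the topologies. We use the following results from \cite[Propositions 4.1, 4.2, 5.1, 5.3 and Theorem 6.1]{LSS}.

\begin{proposition}\label{P:LSS}
Let $\alpha\in(0,1)$.
\begin{enumerate}[(a)]
\item The space $\HH_{\alpha,1}$ contains $B^{2(1-\alpha)}_{r,1;\loc}(\RR)$ for $\frac1{1-\alpha}<r\le\oo$, and contains $|\xi|^\beta$ for $1-\alpha<\beta<1$.
\item For paths vanishing at $0$, the inclusions $C^{0,\alpha}\subset V_{1/\alpha}\subset\PP_{\alpha,\oo}$ are continuous.
\item Brownian paths belong to $\PP_{1/2,\oo}$ almost surely.
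\end{enumerate}
\end{proposition}

\subsection{The space $\ZZ(I)$}

The sum $\Sigma(X)$ in \eqref{norm} makes sense for every continuous $X$, whether or not $X(0)=0$.

\begin{lemma}\label{L:basic}
\begin{enumerate}[(a)]
\item Every scalar signal satisfies $\nor{X}{\oo}\le\nor{X}{\ZZ(I)}$, and $\ZZ(I)$ is complete. If $\dot X\in L^1([0,T],C(I))$, then $X\in\ZZ(I)$ and
\[
 \nor{X}{\ZZ(I)}\le\int_0^T\|\dot X(t)\|_\oo\,dt.
\]
\item Let $P$ and $Q$ be continuous on $[0,T]\times I$, with $P$ convex in $\xi$ and $Q$ nondecreasing in $t$. Then $\Sigma(P+Q)\ge-2\nor{P}{\oo}$ for every chain.
\item If $f\in\dc(I)$ and $W\in C_0$ are scalar, then $\nor{fW}{\ZZ(I)}\le3\nor{f}{\dc(I)}\nor{W}{\oo}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For the first bound, take $N=1$ and a Dirac mass. Completeness follows because the norm is lower semicontinuous under uniform convergence. The second bound is immediate from \eqref{norm}, and smooth functions are dense in $L^1([0,T],C(I))$.

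(b) Clearly $\Sigma(Q)\ge0$. Summation by parts gives
\[
 \Sigma(P)=\ip{P(t_N)}{\nu_N}-\ip{P(0)}{\nu_1}+\sum_{j=1}^{N-1}\ip{P(t_j)}{\nu_j-\nu_{j+1}},
\]
and every term in the last sum is nonnegative.

(c) It suffices to prove the bound, with $\nor f\oo$ in place of $\nor{f}{\dc(I)}$, for convex $f$. In that case, the sequence $\ip f{\nu_j}$ is nonincreasing and bounded in absolute value by $\nor f\oo$, and the same summation by parts applies.
\end{proof}

The next lemma is a discrete converse of part (b). It splits a signal into a convex part and an increasing part, both bounded by a multiple of the norm.

\begin{lemma}\label{L:envelope}
Let $X$ be a scalar signal and $0=t_0<\cdots<t_N\le T$. Define $P_0:=0$ and
\begin{equation}\label{recursion}
 D_j:=X(t_j)-X(t_{j-1}),\quad P_j:=(P_{j-1}+D_j)^{**},\quad R_j:=P_{j-1}+D_j-P_j.
\end{equation}
Then $\nor{P_j}{\oo}\le\nor{X}{\ZZ(I)}$, $R_j\ge0$, and $\sum_jR_j\le2\nor{X}{\ZZ(I)}$.
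\end{lemma}

\begin{proof}
If $f\in C(I)$ and $\xi\in I$, then $f^{**}(\xi)=\ip f\nu$ for a probability measure $\nu$ with barycenter $\xi$ and at most two atoms. By splitting each atom in this way, we find, for each finitely supported probability measure $\nu'$, a finitely supported $\nu\succeq\nu'$ such that $\ip{f^{**}}{\nu'}=\ip f\nu$.

Starting from $\delta_\xi$ and applying this $j$ times, we obtain $\nu_1\succeq\cdots\succeq\nu_j\succeq\delta_\xi$ with
\begin{equation}\label{representation}
 P_j(\xi)=\sum_{l=1}^j\ip{D_l}{\nu_l}.
\end{equation}
This gives the first claim. The second is clear. The third follows from $\sum_jR_j=X(t_N)-P_N$.
\end{proof}

\subsection{Entropy solutions}\label{SS:entropy}

Let $\dot Z\in L^1([0,T],C(I))$. An entropy solution of \eqref{E:Z} is a function $u\in C([0,T],L^1(\TT^d))$, with values in $I$ and $u(0)=u_0$, such that, for all $a\in I$ and in the sense of distributions,
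\[
 \partial_t|u-a|+\dv\left[\sgn(u-a)\big(\dot Z(t,u)-\dot Z(t,a)\big)\right]\le0.
\]

For smooth $Z$, we use the following classical facts \cite{K}. There is a unique entropy solution. It is the limit in $C([0,T],L^1)$, as $\kappa\to0$, of the smooth $I$-valued solutions of
\begin{equation}\label{E:viscous}
 u_t+\dv\dot Z(t,u)=\kappa\Delta u
\end{equation}
with mollified data. The solution operator is an $L^1$-contraction and commutes with translations, so $\omega(u(t),\eps)\le\omega(u_0,\eps)$. Finally, solutions of \eqref{E:viscous} satisfy
\begin{equation}\label{entropy}
 \frac d{dt}\int\eta(u)\,dx=-\kappa\int\eta''(u)|\nabla u|^2\,dx
\end{equation}
for smooth $\eta$. Hence the distribution of the values of the entropy solution is nonincreasing in the order $\succeq$.

\section{The main results}\label{S:main}

\subsection{The stability estimate}

We first compare two smooth signals that differ in one component. Thus $Z-\tilde Z=Xe$, where $X$ is scalar and $e\in\{e_1,\dots,e_d\}$. Set $u=S(Z,u_0)$ and $v=S(\tilde Z,u_0)$, and define the measure $\lambda_t$ on $I$ by
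\[
 \ip f{\lambda_t}:=\int_{\TT^d}\big(f(u(x,t))+f(v(x,t))\big)\,dx.
\]
Then $\lambda_t/2$ is a probability measure, and it is nonincreasing in $t$ for the order $\succeq$.

Let $\phi$ be the periodization of the centered Gaussian density with covariance $\eps^2\,\mathrm{Id}$. Then $\phi>0$ and, for $w\in L^1(\TT^d)$,
\begin{equation}\label{kernel}
 \ell:=\nor{\nabla\phi}{L^1}\le\frac C\eps \quad\text{and}\quad \iint\phi(x-y)|w(x)-w(y)|\,dx\,dy\le C\omega(w,\eps).
\end{equation}
For $b\in\RR$, $\xi\in I$, and a Lipschitz function $P$ on $I$, define
\begin{align*}
 E_t(b,\xi)&:=\iint\phi(x-y-be)\left|\mathbf 1_{\{u(x,t)>\xi\}}-\mathbf 1_{\{v(y,t)>\xi\}}\right|dx\,dy,\\
 \Phi_t(P)&:=\int_IE_t(P'(\xi),\xi)\,d\xi.
\end{align*}
Note that $\Phi_t(0)=\iint\phi(x-y)|u(x,t)-v(y,t)|\,dx\,dy$. Moreover, for $\xi<\xi'$,
\begin{equation}\label{Ebounds}
 |\partial_bE_t|\le\ell,\quad |\partial_b^2E_t|\le\|D^2\phi\|_{L^1},\quad |\partial_bE_t(b,\xi')-\partial_bE_t(b,\xi)|\le\ell\,\lambda_t((\xi,\xi']).
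\end{equation}

The first lemma estimates the cost of transporting $P$ by the signal.

\begin{lemma}\label{L:transport}
Let $P$ and $\eta$ be Lipschitz functions on $I$ such that $\eta+P$ and $\eta-P$ are convex. Let $0\le s<t\le T$ and $\gamma:=(t-s)\|\dot X_{\xi\xi}\|_\oo$. Then
\[
 \Phi_t\big(P+X(t)-X(s)\big)\le\Phi_s(P)+\ell\ip{\eta+\tfrac\gamma2\xi^2}{\lambda_s-\lambda_t}.
\]
\end{lemma}

\begin{proof}
Extend the convex functions $\eta\pm P$ affinely outside $I$ and mollify them. They converge uniformly, and their derivatives converge boundedly almost everywhere. We may therefore assume that $P$ and $\eta$ are smooth, with $|P''|\le\eta''$. Both sides are continuous under $L^1$-convergence of $u$ and $v$, so we may also assume that $u$ and $v$ are smooth solutions of the viscous equations, with the same $\kappa$.

For $r\in[s,t]$ and $z\in\TT^d$, set
\[
 B(r,\xi):=P'(\xi)+X_\xi(r,\xi)-X_\xi(s,\xi) \quad\text{and}\quad \psi(r,z,\xi):=\phi(z-B(r,\xi)e).
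\]
Then
\begin{equation}\label{psi}
 \psi_r+\dot X_\xi\,e\cdot\nabla_z\psi=0 \quad\text{and}\quad \int_{\TT^d}|\psi_\xi(r,z,\xi)|\,dz\le\ell\,(\eta''(\xi)+\gamma).
\end{equation}

Write $a=u(y+z,r)$, $\tilde a=v(y,r)$, and $\sigma=\sgn(a-\tilde a)$. For smooth $f(r,z,\xi)$, the function $\sigma\int_{\tilde a}^af\,d\xi$ is Lipschitz in $(r,y,z)$, and it may be differentiated almost everywhere as if $\sigma$ were constant. Since $\nabla_ya=\nabla_za$, the two equations and the identity in \eqref{psi} give
\begin{align*}
 &\partial_r\left(\sigma\int_{\tilde a}^a\psi\,d\xi\right)+\dv_y\left(\sigma\int_{\tilde a}^a\psi\,\dot{\tilde Z}_\xi\,d\xi\right)+\dv_z\left(\sigma\int_{\tilde a}^a\psi\,\dot X_\xi\,e\,d\xi\right)\\
 &\qquad=\kappa\sigma\big(\psi(a)\Delta_ya-\psi(\tilde a)\Delta_y\tilde a\big)\\
 &\qquad=\kappa\sigma\left(\Delta_y\int_{\tilde a}^a\psi\,d\xi-\psi_\xi(a)|\nabla_ya|^2+\psi_\xi(\tilde a)|\nabla_y\tilde a|^2\right),
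\end{align*}
where $\psi(a)$ stands for $\psi(r,z,a)$.

We integrate in $y$ and $z$. Because $\psi>0$, $\sigma$ is the sign of $\int_{\tilde a}^a\psi\,d\xi$, and so the term with the Laplacian is nonpositive by Kato's inequality. In the term containing $|\nabla_ya|^2$, we use $x=y+z$ and $z$ as variables. By \eqref{psi} and \eqref{entropy},
\begin{align*}
 \frac d{dr}\Phi_r\big(P+X(r)-X(s)\big)&\le\ell\kappa\int\left[(\eta''(u)+\gamma)|\nabla u|^2+(\eta''(v)+\gamma)|\nabla v|^2\right]dx\\
 &=-\ell\frac d{dr}\ip{\eta+\tfrac\gamma2\xi^2}{\lambda_r}.
\end{align*}
Integration over $[s,t]$ finishes the proof.
\end{proof}

The second lemma estimates the cost of restoring convexity.

\begin{lemma}\label{L:convexify}
Let $P$ be convex and Lipschitz on $I$, and let $D\in C^1(I)$. Set $\bar P:=(P+D)^{**}$ and $R:=P+D-\bar P$. Then
\[
 \Phi_t(\bar P)\le\Phi_t(P+D)+\ell\ip R{\lambda_t}+\tfrac12\|D^2\phi\|_{L^1}\|D'\|_{L^2(I)}^2.
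\]
\end{lemma}

\begin{proof}
The function $R$ is Lipschitz and nonnegative, and it vanishes at the endpoints of $I$. We have $R'=0$ almost everywhere on $\{R=0\}$, and $\bar P'$ is constant on each component of $\{R>0\}$. Hence $\int_IR'\bar P'=0$. Since $P'$ is nondecreasing, $\int_IR'P'\le0$. It follows that
\[
 \int_I(R')^2=\int_IR'(P'+D'-\bar P')\le\int_IR'D',
\]
and so $\|R'\|_{L^2}\le\|D'\|_{L^2}$. Taylor's formula in $b$ now gives
\[
 \Phi_t(P+D)\ge\Phi_t(\bar P)+\int_I\partial_bE_t(\bar P'(\xi),\xi)R'(\xi)\,d\xi-\tfrac12\|D^2\phi\|_{L^1}\|D'\|_{L^2}^2.
\]
On each component of $\{R>0\}$, the first argument of $\partial_bE_t$ is constant, and $R$ vanishes at both ends. We integrate by parts there and use the last bound in \eqref{Ebounds}. Summing over the components, we find that the integral is at most $\ell\ip R{\lambda_t}$ in absolute value.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:upper}]
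{\it Step 1.} In the situation above, fix $t\in(0,T]$, let $t_j=jt/N$, and define $D_j$, $P_j$, and $R_j$ by \eqref{recursion}. Each $P_j$ is convex and Lipschitz. We apply Lemma \ref{L:transport} on $[t_{j-1},t_j]$ with $\eta=P=P_{j-1}$, and then Lemma \ref{L:convexify} at time $t_j$. Since $R_j=P_{j-1}+D_j-P_j$, the result is
\begin{align*}
 \Phi_{t_j}(P_j)-\Phi_{t_{j-1}}(P_{j-1})&\le\ell\left[\ip{P_{j-1}}{\lambda_{t_{j-1}}}-\ip{P_j}{\lambda_{t_j}}+\ip{D_j}{\lambda_{t_j}}\right]\\
 &\quad+\frac{C'}N\ip{\xi^2}{\lambda_{t_{j-1}}-\lambda_{t_j}}+\frac{C'}{N^2},
\end{align*}
where $C'$ is independent of $j$ and $N$. Summing over $j$ gives
\begin{equation}\label{telescope}
 \Phi_t(P_N)\le\Phi_0(0)+\ell\left[\sum_{j=1}^N\ip{D_j}{\lambda_{t_j}}-\ip{P_N}{\lambda_t}\right]+O(1/N).
\end{equation}

The measures $\lambda_{t_j}/2$ form a chain. By this fact and Lemma \ref{L:envelope}, the bracket is at most $4\nor{X}{\ZZ(I)}$. Moreover, by \eqref{Ebounds} and the convexity of $P_N$,
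\begin{equation}\label{unshift}
 \Phi_t(0)-\Phi_t(P_N)\le\ell\int_I|P_N'|\,d\xi\le4\ell\nor{P_N}{\oo}\le4\ell\nor{X}{\ZZ(I)}.
\end{equation}
Letting $N\to\oo$, we obtain $\Phi_t(0)\le\Phi_0(0)+8\ell\nor{X}{\ZZ(I)}$. In view of \eqref{kernel} and $\omega(v(t),\eps)\le\omega(u_0,\eps)$, this yields
\[
 \nor{u(t)-v(t)}{L^1}\le C\left(\omega(u_0,\eps)+\eps^{-1}\nor{X}{\ZZ(I)}\right).
\]

{\it Step 2.} For general smooth $Z$ and $\tilde Z$, we change one component at a time and then use the $L^1$-contraction. This proves \eqref{upper} for smooth signals. Since $\omega(u_0,\eps)\to0$ as $\eps\to0$, the map $S(\cdot,u_0)$ is uniformly continuous. It therefore extends to $\ZZ(I)$, and \eqref{upper} passes to the limit.

{\it Step 3.} Suppose that $\dot Z\in L^1([0,T],C(I))$, and choose smooth $Z_n$ with $\dot Z_n\to\dot Z$ in that space. By Lemma \ref{L:basic}(a), $u_n:=S(Z_n,u_0)$ converges to $S(Z,u_0)$, and the entropy inequalities pass to the limit.

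If $u$ is any entropy solution, then the usual doubling of variables \cite{K,Ku} gives
\[
 \iint\phi(x-y)|u(x,t)-u_n(y,t)|\,dx\,dy\le C\omega(u_0,\eps)+2\ell\int_0^T\|\dot Z-\dot Z_n\|_\oo\,ds.
\]
We let $n\to\oo$ and then $\eps\to0$, and conclude that $u=S(Z,u_0)$.
\end{proof}

\subsection{The converse estimate}

The idea is to recover the signal from the phase of the first Fourier coefficient of the level sets of the solution.

\begin{proof}[Proof of Theorem \ref{T:lower}]
Both sides of \eqref{lower} are continuous in $Z$, so we may take $Z$ smooth. The solution depends only on $x_i$, so we may also take $d=1$. If the supremum in \eqref{lower} is at least $M/20$, there is nothing to prove.

Otherwise, let $u$ now denote the solution of \eqref{E:viscous} with mollified datum. For small $\kappa$,
\[
 \delta:=\sup_{t\le T}\nor{u(t)-u_0}{L^1}<M/20.
\]
It suffices to show that $\nor{Z}{\ZZ(J)}\le C\delta+O(\kappa)$.

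{\it Step 1.} For $0<h<M/2$, let $\eta$ be a smooth convex function with $\eta(a)=\max(a,0)$ for $|a|\ge h$. Define
\begin{gather*}
 G(t,\xi):=\int_\TT\eta(u-\xi)\,dx,\qquad F(t,\xi):=\int_\TT e^{-2\pi\mathrm ix}\eta'(u-\xi)\,dx,\\
 \mu(t,\xi):=\kappa\int_\TT e^{-2\pi\mathrm ix}\eta''(u-\xi)u_x^2\,dx.
\end{gather*}
By \eqref{entropy},
\begin{equation}\label{dominate}
 |F_\xi|\le G_{\xi\xi} \quad\text{and}\quad |\mu|\le-G_t.
\end{equation}

We multiply \eqref{E:viscous} by $e^{-2\pi\mathrm ix}\eta''(u-\xi)$ and integrate. Since
\[
 \int_{-\oo}^a\eta''(w-\xi)\dot Z_\xi(t,w)\,dw=\dot Z_\xi(t,\xi)\,\eta'(a-\xi)+O(h),
\]
we obtain
\begin{equation}\label{Feq}
 F_t+2\pi\mathrm i\,\dot Z_\xi F=\mu_\xi+O(h+\kappa) \quad\text{on } [0,T]\times J.
\end{equation}
Here and below, the constants in $O(\cdot)$ depend only on $Z$, $M$, and $T$.

If $\xi\in J$, then $\eta'(u-\xi)=\mathbf 1_{\{u_0>0\}}$ wherever $|u-u_0|<M/2$. Set $F_*:=\int_0^{1/2}e^{-2\pi\mathrm ix}dx=1/(\pi\mathrm i)$. Chebyshev's inequality gives $|F-F_*|\le2\delta/M\le1/10$ on $[0,T]\times J$. In particular, $|F|\ge1/5$ there, and $\vartheta:=\arg(F/F_*)$ is smooth, with $|\vartheta|\le C\delta/M$. Also, the function
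\[
 \bar G:=G-\int_\TT\eta(u_0-\xi)\,dx=G-\left(M-\frac\xi2\right)
\]
satisfies $|\bar G|\le\delta$ on $[0,T]\times J$.

{\it Step 2.} Divide \eqref{Feq} by $F$ and take imaginary parts. This gives
\[
 2\pi\dot Z_\xi=-\vartheta_t+\im\left[\left(\frac\mu F\right)_\xi+\frac{\mu F_\xi}{F^2}\right]+O(h+\kappa).
\]
Integrating from $0$ to $\xi$, we find that $2\pi\dot Z=P_t+Q_t+Y_t$, where $Q(0)=Y(0)=0$ and
\begin{gather*}
 P:=-\int_0^\xi\vartheta\,d\xi',\qquad Q_t:=\im\frac\mu F,\\
 Y_t=-\im\frac\mu F(t,0)+\int_0^\xi\im\frac{\mu F_\xi}{F^2}\,d\xi'+O(h+\kappa).
\end{gather*}

By \eqref{dominate}, $|P_{\xi\xi}|\le5\bar G_{\xi\xi}$ and $|Q_t|\le-5\bar G_t$. For either choice of sign,
\[
 \pm(P+Q)=(\pm P+5\bar G)+(\pm Q-5\bar G)
\]
is thus the sum of a function that is convex in $\xi$ and bounded by $C\delta$, and a function that is nondecreasing in $t$. By Lemma \ref{L:basic}(b), $|\Sigma(P+Q)|\le C\delta$ for every chain on $J$.

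{\it Step 3.} It remains to estimate $Y$. By \eqref{dominate},
\[
 \int_0^T\nor{Y_t}{C(J)}dt\le5\big(G(0,0)-G(T,0)\big)+25\int_0^T\!\!\int_\RR(-G_t)G_{\xi\xi}\,d\xi\,dt+O(h+\kappa).
\]
The first term on the right is at most $10\delta$. The function $G_t$ has compact support in $\xi$, and $|G_\xi|\le1$. Hence
\begin{align*}
 \int_0^T\!\!\int_\RR(-G_t)G_{\xi\xi}\,d\xi\,dt&=\frac12\int_\RR\big(G_\xi(T)^2-G_\xi(0)^2\big)\,d\xi\\
 &\le\int_\RR|G_\xi(T)-G_\xi(0)|\,d\xi\le\nor{u(T)-u(0)}{L^1}\le2\delta.
\end{align*}
Lemma \ref{L:basic}(a) and Step 2 now give $\nor{Z}{\ZZ(J)}\le C\delta+O(h+\kappa)$, and we let $h\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:criterion}]
Assume that the condition on the norms holds, and let $(W_n)$ be bounded in $\PP$ and uniformly convergent. We apply the condition to the differences of two arbitrary subsequences. This shows that $(AW_n)$ is a Cauchy sequence in every $\ZZ(I)$, and Theorem \ref{T:upper} gives the convergence of the solutions.

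Conversely, assume stability, and let $(W_n)$ be bounded in $\PP$ and tend to zero uniformly. Interlacing with the zero path shows that $u_n\to u_0$ for every $u_0$. By Theorem \ref{T:lower}, $\nor{AW_n}{\ZZ([-M,M])}\to0$ for every $M$.

The last claim holds because the condition involves each component of $AW_n$ separately.
\end{proof}

\section{Products of fluxes and paths}\label{S:products}

The norm of a product is bounded from both sides in terms of $K$-functionals. The upper bound is the dyadic argument of \cite[Section 3]{LSS}, applied to signals.

\begin{proposition}\label{P:product}
Let $f\in C(I)$ and $W\in C_0$ be scalar.
\begin{enumerate}[(a)]
\item If the series below converges, then $fW\in\ZZ(I)$ and
\begin{equation}\label{series}
 \nor{fW}{\ZZ(I)}\le C\sum_{n=0}^\oo K_I(2^n,f)\,K(2^{-n},W).
\end{equation}
\item For any $0=t_0<\cdots<t_N\le T$,
\begin{equation}\label{below}
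 K_I(N,f)\cdot\frac1N\sum_{j=1}^N|W(t_j)-W(t_{j-1})|\le4\nor{fW}{\ZZ(I)}.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Choose $Y_n\in W^{1,1}_0$ such that
\[
 \nor{W-Y_n}{\oo}+2^{-n}\|\dot Y_n\|_{L^1}\le2K(2^{-n},W).
\]
Then $Y_n\to W$ uniformly, because $W^{1,1}_0$ is dense in $C_0$. Set $U_0:=Y_0$ and $U_n:=Y_n-Y_{n-1}$ for $n\ge1$, so that
\[
 \nor{U_n}{\oo}+2^{-n}\|\dot U_n\|_{L^1}\le CK(2^{-n},W).
\]
By Lemma \ref{L:basic}(a) and (c), $fU_n\in\ZZ(I)$ and, for every $g\in\dc(I)$,
\[
 \nor{fU_n}{\ZZ(I)}\le3\nor{g}{\dc(I)}\nor{U_n}{\oo}+\nor{f-g}{\oo}\|\dot U_n\|_{L^1}.
\]
Taking the infimum over $g$ gives $\nor{fU_n}{\ZZ(I)}\le CK_I(2^n,f)K(2^{-n},W)$. Thus $\sum_nfU_n$ converges in $\ZZ(I)$, and its sum is $fW$.

(b) We apply Lemma \ref{L:envelope} to $X=fW$. Let $\sigma_j$ be the sign of $W(t_j)-W(t_{j-1})$, and let $V$ be the sum in \eqref{below}. Then
\[
 Vf=\sum_j\sigma_jD_j=\sum_j\sigma_j(P_j-P_{j-1})+\sum_j\sigma_jR_j.
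\]
The first sum on the right has $\dc(I)$-norm at most $2N\nor{X}{\ZZ(I)}$. The second has supremum norm at most $2\nor{X}{\ZZ(I)}$. Therefore $VK_I(N,f)\le4N\nor{X}{\ZZ(I)}$.
\end{proof}

The necessity proofs below all use the same paths. Let $\zeta_N$ be affine on each interval $[(j-1)T/N,jT/N]$, with the values $0,1,0,1,\dots$ at the nodes. Then $K(\tau,\zeta_N)\le\min(1,\tau N)$, and so, by a direct computation and \eqref{below},
\begin{equation}\label{saw}
 \nor{\zeta_N}{\PP_{\alpha,1}}+\nor{\zeta_N}{C^{0,\alpha}}\le CN^\alpha \quad\text{and}\quad K_I(N,f)\le4\nor{f\zeta_N}{\ZZ(I)}.
\end{equation}
To test a component $f=A^k_i$, we use paths whose only nonzero component is the $k$-th one.

\begin{proof}[Proof of Theorem \ref{T:interp}]
(a) By \eqref{series} and H\"older's inequality, the bilinear map $(A,W)\mapsto AW$ is continuous from $\HH_{\alpha,p}\times\PP_{\alpha,p'}$ to every $\ZZ(I)$. The first claim then follows from Theorem \ref{T:upper}.

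Now let $p<\oo$, and let $f\in\HH_{\alpha,p}$ and $W$ be scalar. Since $K(\tau,W)\le\nor W\oo$, for every $n_0$ we have
\begin{align*}
 \nor{fW}{\ZZ(I)}&\le C\nor{W}{\oo}\sum_{n\le n_0}K_I(2^n,f)\\
 &\quad+C\nor{W}{\PP_{\alpha,p'}}\Big(\sum_{n>n_0}2^{-n\alpha p}K_I(2^n,f)^p\Big)^{1/p}.
\end{align*}
The last sum tends to zero as $n_0\to\oo$, so the condition of Corollary \ref{C:criterion} holds.

(b) Sufficiency is part (a) with $p=\oo$. Conversely, fix $M>0$, $J=[-M,M]$, and a component $f$ of $A$. By continuity at $W=0$ and Theorem \ref{T:lower}, $\nor{fW}{\ZZ(J)}\le M$ for all $W\in W^{1,1}_0$ with sufficiently small $\PP_{\alpha,1}$-norm. By homogeneity, $\nor{fW}{\ZZ(J)}\le C\nor{W}{\PP_{\alpha,1}}$ for all $W\in W^{1,1}_0$. Then \eqref{saw} gives $K_J(N,f)\le CN^\alpha$ for all $N$. Since $M$ is arbitrary, $f\in\HH_{\alpha,\oo}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:dc}]
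Sufficiency follows from Lemma \ref{L:basic}(c) and Corollary \ref{C:criterion}.

Conversely, assume stability, and fix $I$ and a component $f$ of $A$. Suppose that $K_I(N,f)\to\oo$. Then the paths $W_N=\zeta_N/K_I(N,f)$ tend to zero uniformly, while $\nor{fW_N}{\ZZ(I)}\ge1/4$ by \eqref{saw}. This contradicts Corollary \ref{C:criterion}.

Hence $K_I(N,f)$ is bounded, and $f$ is the uniform limit on $I$ of differences of uniformly bounded convex functions. A subsequence of these convex functions converges locally uniformly in the interior of $I$. Thus $f$ is a difference of convex functions there, and $I$ is arbitrary.
\end{proof}

When the data take values in a fixed interval $I$, the argument for sufficiency only requires $A\in\dc(I)$, which allows an infinite slope at the endpoints. For instance, nonnegative solutions with the flux $\sqrt u\,e$ are stable for all continuous paths. By Theorem \ref{T:Holder}(c), this fails for $\sqrt{|u|}\,e$ and data that change sign.

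\begin{proof}[Proof of Theorem \ref{T:Holder}]
Part (a) follows from Theorem \ref{T:interp}(a) with $p=1$ and Proposition \ref{P:LSS}. So do the sufficiency statements in (b) and (c), because $B^s_{\oo,\oo}\subset B^{2(1-\alpha)}_{\oo,1}$ when $s>2(1-\alpha)$.

For necessity, note that the paths $N^{-\alpha}\zeta_N$ are bounded in $C^{0,\alpha}$ and tend to zero uniformly. By Corollary \ref{C:criterion} and \eqref{saw}, stability on $C^{0,\alpha}$ implies that, for every component $f$ and every $I$,
\begin{equation}\label{littleo}
 N^{-\alpha}K_I(N,f)\to0 \quad\text{as } N\to\oo.
\end{equation}

Consider first
\[
 f_s(\xi):=\sum_{n\ge1}2^{-ns}\big(\cos(2^n\xi)-1\big)\in B^s_{\oo,\oo},
\]
and take $I=[-4,4]$. If $g$ is convex on $I$ and $n\ge1$, then two integrations by parts give
\[
 4^n\left|\int_{-\pi}^\pi g(\xi)\cos(2^n\xi)\,d\xi\right|=\int_{-\pi}^\pi\big(1-\cos(2^n\xi)\big)\,dg'(\xi)\le C\nor{g}{C(I)}.
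\]
Testing an arbitrary decomposition of $f_s$ against $\cos(2^n\xi)$, we find that
\begin{equation}\label{Weierstrass}
 K_I(4^n,f_s)\ge c\,(4^n)^{1-s/2}.
\end{equation}
This contradicts \eqref{littleo} when $s\le2(1-\alpha)$.

Next, let $f(\xi)=|\xi|^\beta$ and $I=[-1,1]$. If $g$ is convex on $I$, then
\[
 0\le g(1/N)+g(-1/N)-2g(0)\le\frac4N\nor{g}{C(I)}.
\]
Applying the same second difference to a decomposition of $f$ gives $K_I(N,f)\ge\frac12N^{1-\beta}$. This contradicts \eqref{littleo} when $\alpha+\beta\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:BM}]
Almost surely, $W\in\PP_{1/2,\oo}$ by Proposition \ref{P:LSS}(c). In addition, by Chebyshev's inequality and the Borel--Cantelli lemma, almost surely and for all rational $T'\in(0,T]$,
\begin{equation}\label{variation}
 2^{-n/2}\sum_{j=1}^{2^n}\left|W^1(j2^{-n}T')-W^1((j-1)2^{-n}T')\right|\to\sqrt{2T'/\pi}.
\end{equation}
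We fix a path with these two properties.

(a) Piecewise linear interpolation is a linear contraction on both $C_0$ and $W^{1,1}_0$. Therefore $K(\tau,W_n)\le K(\tau,W)$, and $(W_n)$ is bounded in $\PP_{1/2,\oo}$. The claim follows from Proposition \ref{P:LSS}(a) and Theorem \ref{T:interp}(a).

(b) By \eqref{Weierstrass}, $f_s\notin\HH_{1/2,\oo}$ when $s<1$. In general, choose a component $f=A^1_i$ and $J=[-M,M]$ such that $2^{-n/2}K_J(2^n,f)$ is unbounded, and let $u_0$ be the datum of Theorem \ref{T:lower}.

Suppose that $W_l\to W$ uniformly and that the solutions $u_l$ converge in $C([0,T],L^1)$. They are then equicontinuous at $t=0$. By Theorem \ref{T:lower}, applied on $[0,T']$ for a small rational $T'$, we have $\nor{fW_l}{\ZZ(J)}\le M$ for all $l$, where the norm refers to that time interval. By lower semicontinuity, $fW$ satisfies the same bound. Now \eqref{below} and \eqref{variation} give $K_J(2^n,f)\le C2^{n/2}$, which is a contradiction.
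\end{proof}

\section{The sharpness of the exponent $1/2$}\label{S:sharp}

We construct a shock that is stationary to leading order, and whose displacement measures the area enclosed by the path.

\begin{proof}[Proof of Theorem \ref{T:half}]
Let $g(y):=2+\sin(2\pi y)$, and set
\[
 u_0(x):=-\sgn(x_1)\,g(x_2) \quad\text{for } -\tfrac12\le x_1<\tfrac12.
\]
For $\gamma\in\{0,\frac12\}$ and a small constant $\theta>0$ to be fixed below, consider the paths given by
\[
 \dot W_\gamma^1(t)=1+\gamma\sin(t/\delta) \quad\text{and}\quad W_\gamma^2(t)=w(t):=\theta\sqrt\delta\,\sin(t/\delta).
\]
They satisfy $\nor{W_0-W_{1/2}}{\oo}\le\delta$ and $\frac12\le\dot W^1_\gamma\le\frac32$.

For small $|\rho|$, let $U(y,\rho)$ be the smooth periodic solution of $U_\rho+UU_y=0$ with $U(\cdot,0)=g$. It takes values in $[1,3]$. The functions
\[
 u_-:=U(x_2,w(t)) \quad\text{and}\quad u_+:=-U(x_2,-w(t))
\]
are smooth solutions of the equation for both paths, and $u_--u_+\ge2$.

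We look for a solution on $\RR\times\TT$ that equals $u_-$ for $x_1<s_\gamma(x_2,t)$ and $u_+$ for $x_1>s_\gamma(x_2,t)$, with $s_\gamma(\cdot,0)=0$. Define
\[
 q(y,\rho):=\tfrac12\big(U(y,\rho)-U(y,-\rho)\big)=-\rho\,g(y)g'(y)+O(\rho^2),
\]
and note that $q_y=O(\rho)$. The Rankine--Hugoniot condition is
\begin{equation}\label{RH}
 \partial_ts_\gamma=q(x_2,w)\big(\dot W^1_\gamma-\dot w\,\partial_{x_2}s_\gamma\big).
\end{equation}
The flux in the normal direction is $\frac12\xi^2(\dot W^1_\gamma-\dot w\,\partial_{x_2}s_\gamma)$. Since $u_->u_+$, the jump is admissible as long as the last factor is nonnegative.

Let $Y(y,\rho)$ solve $Y_\rho=q(Y,\rho)$ with $Y(y,0)=y$. For small $|\rho|$, the map $Y(\cdot,\rho)$ is a diffeomorphism of $\TT$, with $\frac12\le Y_y\le2$ and $Y=y+O(\rho^2)$. The characteristics of \eqref{RH} are the curves $x_2=Y(y,w(t))$, and so
\begin{equation}\label{shock}
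 s_\gamma\big(Y(y,w(t)),t\big)=\int_0^tq\big(Y(y,w(r)),w(r)\big)\,\dot W^1_\gamma(r)\,dr.
\end{equation}

For $t\le t_0:=\min(T,1/18)$, it follows that $|s_\gamma|+|\partial_{x_2}s_\gamma|\le C\theta\sqrt\delta$. Since $|\dot w|\le\theta/\sqrt\delta$, we can fix $\theta$, independently of $\delta$, so that $|\dot w\,\partial_{x_2}s_\gamma|\le\frac12$. The jump is then admissible, and we have constructed an entropy solution on $\RR\times\TT$.

The speed of propagation in the direction $e_1$ is at most $9/2$. By Kruzhkov's inequality, tested with functions of $(x_1,t)$, this solution agrees with the periodic solution $u_\gamma$ for $|x_1|<1/4$ and $t\le t_0$. Finally, \eqref{shock} gives
\begin{align*}
 (s_{1/2}-s_0)\big(Y(y,w(t_0)),t_0\big)&=-\frac{\theta\sqrt\delta}2\,g(y)g'(y)\int_0^{t_0}\sin^2(r/\delta)\,dr+O(\delta)\\
 &=-\frac{\theta t_0\sqrt\delta}4\,g(y)g'(y)+O(\delta).
\end{align*}
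Therefore, for small $\delta$,
\[
 \nor{u_{1/2}(t_0)-u_0(t_0)}{L^1}\ge2\int_\TT|s_{1/2}-s_0|(x_2,t_0)\,dx_2\ge c\sqrt\delta,
\]
where $u_0(t_0)$ and $u_{1/2}(t_0)$ denote the solutions for $\gamma=0$ and $\gamma=\frac12$ at time $t_0$.
\end{proof}

\appendix

\section{The whole space}\label{S:Rd}

We now pose \eqref{E:main} on $\RR^d$, with $u_0\in L^1\cap L^\oo$. We assume that $A$ is continuous and that $A'$ has bounded variation near $0$.

Then $|A(\xi)|\le C|\xi|$ on bounded sets, so $A(u)$ is integrable when $u\in L^1\cap L^\oo$. For $W\in W^{1,1}_0$, Kruzhkov's proof of the $L^1$-contraction therefore applies; see also \cite{BK}. The standard compactness argument gives a unique bounded entropy solution in $C([0,T],L^1(\RR^d))$. It is the limit in that space of the solutions obtained by mollifying $A$ and $W$ and truncating $u_0$ in space.

\begin{proposition}\label{P:Rd}
Let $M=\nor{u_0}{\oo}$ and $I=[-M-2,M+2]$. There is $C$, depending only on $d$, $m$, $A$, and $M$, such that the solutions driven by $W,\tilde W\in W^{1,1}_0$ satisfy, for all $\eps>0$,
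\[
 \sup_{t\le T}\nor{u(t)-\tilde u(t)}{L^1(\RR^d)}\le C\left(\omega(u_0,\eps)+\eps^{-1}\nor{u_0}{L^1}\Gamma\right),
\]
where
\[
 \Gamma:=\|W-\tilde W\|_\oo+\sum_{i,k}\sum_{n=0}^\oo K_I(2^n,A_i^k)\,K(2^{-n},W^k-\tilde W^k).
\]
If $A'\in BV_\loc(\RR)$, the series may be omitted.
\end{proposition}

The proofs of sufficiency in Section \ref{S:products} show that $\Gamma$ is small in each of the cases considered there. Hence, for a fixed flux as above, the sufficient conditions in Theorems \ref{T:dc}, \ref{T:Holder}, \ref{T:BM}, and \ref{T:interp} remain valid on $\RR^d$.

\begin{proof}
Let $J=[-M,M]$. For a scalar signal with $X(\cdot,0)=0$, let $\nor X*$ be the smallest constant such that
\[
 |\Sigma(X)|\le\nor{X}{*}\ip{|\xi|}{\nu_1} \quad\text{for all chains on } J.
\]

{\it Step 1.} Suppose that $u_0$ has compact support, and that two smooth signals differ by $Xe$, with $X(\cdot,0)=0$. By finite speed of propagation, we may regard the solutions as defined on a large torus. The proofs of Lemmas \ref{L:transport} and \ref{L:convexify} apply there. The size of the torus enters only in terms that vanish as $N\to\oo$, and $\ip{|\xi|}{\lambda_t}\le2\nor{u_0}{L^1}$.

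We repeat Step 1 of the proof of Theorem \ref{T:upper}, but we take the envelopes in \eqref{recursion} separately on $[-M,0]$ and on $[0,M]$. The proof of Lemma \ref{L:convexify} applies to each half. The measures in \eqref{representation} are now supported in one half and have barycenter $\xi$, so
\[
 |P_j(\xi)|\le\nor{X}{*}|\xi|.
\]
The function $P_j+\nor X*|\xi|$ is convex on each half and has its minimum at $0$, and hence it is convex. We may therefore apply Lemma \ref{L:transport} with $P=P_j$ and $\eta=P_j+2\nor X*|\xi|$.

This adds $2\ell\nor X*\ip{|\xi|}{\lambda_0-\lambda_t}\le4\ell\nor X*\nor{u_0}{L^1}$ to the right-hand side of \eqref{telescope}. The bracket in \eqref{telescope} is at most $4\nor X*\nor{u_0}{L^1}$.

For $\xi>0$, we have $|\partial_bE_t(b,\xi)|\le\ell\,\lambda_t((\xi,M])$, and there is a symmetric bound for $\xi<0$. The variation of $P_N$ between $0$ and $a$ is at most $3\nor X*|a|$. Thus \eqref{unshift} is replaced by
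\[
 \Phi_t(0)-\Phi_t(P_N)\le\ell\int_J\left|\int_0^a|P_N'|\,d\xi\right|\lambda_t(da)\le6\ell\nor X*\nor{u_0}{L^1}.
\]
As before, we conclude that
\begin{equation}\label{weighted}
 \nor{u(t)-v(t)}{L^1}\le C_d\left(\omega(u_0,\eps)+\eps^{-1}\nor{u_0}{L^1}\nor X*\right).
\end{equation}
By the $L^1$-contraction, this extends to all integrable data with values in $J$.

{\it Step 2.} Let $f(0)=0$. The proof of Lemma \ref{L:basic} gives, for scalar paths $Y$,
\[
 \nor{fY}{*}\le\sup_{\xi\in J}\frac{|f(\xi)|}{|\xi|}\,\|\dot Y\|_{L^1} \quad\text{and}\quad \nor{fY}{*}\le C\nor{f'}{BV(J)}\nor{Y}{\oo},
\]
where the $BV$-norm includes the supremum norm. For the second bound, write $f$ as a difference of two Lipschitz convex functions that vanish at $0$.

Now let $f$ be a component of $A$, and let $f^h$ be its mollification at a small scale $h$. Choose a smooth function $\chi$ that vanishes near $0$, such that $f'$ has bounded variation near the support of $1-\chi$. We write
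\[
 f^h-f^h(0)=\big[(1-\chi)f^h-f^h(0)\big]+\chi f^h.
\]
The bracket vanishes at $0$, and its derivative is bounded in $BV(J)$ uniformly in $h$. For the second term, we use the uniform bounds
\[
 \|(\chi g^h)'\|_{BV(J)}\le C\nor{g}{\dc(I)} \quad\text{and}\quad |\chi g^h(\xi)|\le C\nor{g}{C(I)}|\xi| \quad\text{on } J,
\]
which hold for $g\in\dc(I)$ and $g\in C(I)$ respectively. The proof of Proposition \ref{P:product}(a) then gives
\[
 \nor{(f^h-f^h(0))Y}{*}\le C\nor Y\oo+C\sum_{n=0}^\oo K_I(2^n,f)K(2^{-n},Y).
\]
If $f'\in BV_\loc$, we take $\chi=0$, and the series is absent.

{\it Step 3.} We extend the paths by zero to negative times and mollify them with a kernel supported in $[0,h]$. This operation is a linear contraction on $C_0$ and on $W^{1,1}_0$, so it does not increase $\Gamma$. We apply \eqref{weighted} to the mollified signals, one component at a time, use Step 2, and let $h\to0$.
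\end{proof}

\end{document}
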